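\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lw}{\mathtt{LW}}
\newcommand{\reg}{\mathtt{Reg}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\One}[1]{\mathbf{1}\left[#1\right]}

\title{A Short Proof of the Liquid Welfare Guarantee\\ for Learning in Sequential Budgeted Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider budget-limited buyers in sequential first-price auctions, each of whom earns a $1/\gamma$ fraction of the utility of her best fixed shading multiplier. Fikioris and Tardos proved that the price of anarchy for liquid welfare is then at most $\gamma+1/2+O(1/\gamma)$, and at most about $2.41$ when $\gamma=1$. We give a short proof of their theorem: we state one inequality that holds for every multiplier, whether or not it exhausts the budget, and integrate it. The resulting factor is at most theirs for every $\gamma$, and is about $2.188$ when $\gamma=1$. A two-player example shows that it is optimal for every $\gamma$.
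\end{abstract}

\section{Introduction}

Much of online advertising is sold through long sequences of first-price auctions. Advertisers have budgets, and they delegate bidding to algorithms that commonly scale all values by a \emph{shading multiplier}. The usual measure of efficiency in such a market is \emph{liquid welfare} \cite{DPL14}, which counts each player's value only up to her budget.

Fikioris and Tardos \cite{FT25} showed that high liquid welfare requires neither equilibrium nor a particular algorithm. If each player has competitive ratio $\gamma$ against her best fixed multiplier, then liquid welfare is within a factor $\gamma+1/2+O(1/\gamma)$ of optimal, even for adversarial values. Their proof bounds a player's benchmark by the minimum of two expressions, according to whether one chosen multiplier would exhaust her budget. This leads to three classes of players and a maximum of three terms, which is optimized in two ranges of $\gamma$ using the Lambert $W$ function and computer algebra.

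This paper removes the minimum, and with it most of the proof. Our results are as follows.

\begin{itemize}
\item In Section~\ref{sec:guar} we prove the theorem of \cite{FT25} at full strength and from first principles (Theorem~\ref{thm:guar}). The key observation is that a multiplier that exhausts the budget has already collected all the value that liquid welfare can count, up to one item. Hence every multiplier satisfies the same inequality (Lemma~\ref{lem:cover}). We integrate this inequality and sum over the players, and the payments cancel. One use of Cauchy--Schwarz then bounds the factor by $\gamma+\frac12+\frac{9}{8\gamma}$.

\item In Section~\ref{sec:imp} we show that this proof loses nothing: its factor is optimal for every $\gamma\ge1$ (Theorem~\ref{thm:imp}). For $\gamma=1$, where \cite{FT25} leaves a gap between $2$ and $2.41$, the answer is about $2.188$. This section is not needed for the guarantee.
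\end{itemize}

\section{Related Work}

Gaitonde et al.\ \cite{GLLLS22} prove a factor of $2$ when values are i.i.d.\ across rounds and all players run a specific pacing algorithm. The model we use, with a behavioral assumption in place of the algorithm, is that of \cite{FT25}.

Fikioris and Tardos also have a shorter argument, which they apply to submodular valuations \cite[Section~7]{FT25} and teach in the additive case \cite{CS6840}. It uses a single multiplier and gives only $\gamma+1+O(1/\gamma)$, or about $2.62$ for $\gamma=1$, so it does not prove their main theorem. We take two ideas from it: absorbing the case of an exhausted budget into the other case, and distinguishing players by whether their value reaches their budget. Our addition is a form of the first idea that can be integrated over all multipliers without loss. The integration itself is the randomized deviation of Syrgkanis and Tardos \cite{ST13}, also used in \cite{FT25}, written in the style of the value covering argument of Hartline, Hoy, and Taggart \cite{HHT14}.

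The constant $2.188$ is known from static auctions. Deng et al.\ \cite{DMMZZ22} obtain it for a mix of utility and value maximizers without budgets. Colini-Baldeschi et al.\ \cite{CKKLST25} show that it is tight for coarse correlated equilibria of simultaneous first-price auctions with budgets, using a reduction to budget-free instances and type-dependent smoothness. Closest to our work, Kroll, Sch\"afer, and Tsikiridis \cite{KST26} recover this bound from a linear programming framework and show that it is also tight when bidders are restricted to multipliers. Their program uses the same two classes of players, and they make a deviation affordable by mixing it with opting out. These last two papers concern equilibria with budgets that hold in expectation. Here budgets are hard, a deviation may run out of money midway, and $\gamma$ is arbitrary. Our proof needs no reduction, no modified deviation, and no mathematical program.

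\section{Preliminaries and Model}

We follow \cite{FT25}. One item is sold to $n$ players in each of $T$ rounds. Player $i$ has budget $B_i\ge0$ and value $v_{it}\in[0,1]$ for item $t$, and her values add across items. Bids are nonnegative. A highest bidder, chosen by any tie-breaking rule, wins item $t$ and pays her bid $p_t$. We write $p(S)=\sum_{t\in S}p_t$ for a set $S$ of rounds.

Let $V_i$ and $P_i$ be the total value and payment of player $i$, so that $\sum_iP_i=\sum_tp_t$. Her utility is $U_i=V_i-P_i$ if $P_i\le B_i$, and $-\infty$ otherwise. The liquid welfare is $\lw=\sum_i\lw_i$, where $\lw_i=\min\{B_i,V_i\}$. We fix disjoint bundles $\calO_1,\dots,\calO_n$ that maximize liquid welfare, and write
\[
\lw_i^*=\min\Big\{B_i,\sum_{t\in\calO_i}v_{it}\Big\},
\qquad
\lw^*=\sum_i\lw_i^*.
\]

\subsection{The behavioral assumption}

For $\mu\in[0,1]$, replay the auctions with the bids of all players other than $i$ unchanged. In round $t$ of the replay, player $i$ bids the smaller of $\mu v_{it}$ and her remaining budget. Let $\hat U_i(\mu)\ge0$ be her utility in this replay. She has \emph{competitive ratio} at most $\gamma\ge1$ and \emph{regret} at most $\reg\ge0$ if
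\begin{equation}\label{eq:comp}
\hat U_i(\mu)\le\gamma U_i+\reg\qquad\text{for all }\mu\in[0,1].
\end{equation}
In particular $U_i$ is then finite, so $P_i\le B_i$.

\section{Liquid Welfare Guarantees}\label{sec:guar}

We begin by comparing a player's share of the optimum with what she earns from an arbitrary multiplier.

\begin{lemma}\label{lem:cover}
For every player $i$ and every $\mu\in[0,1)$,
\[
\lw_i^*-1\;\le\;\frac{\hat U_i(\mu)}{1-\mu}+\sum_{t\in\calO_i}v_{it}\One{\mu v_{it}\le p_t}.
\]
\end{lemma}

The first term accounts for the items that the multiplier wins, and the second for the items that are too expensive for it. An item can be missed for lack of budget only if the first term is already large enough.

\begin{proof}
Let $\hat V$ be the value that player $i$ wins in the replay. She pays at most $\mu\hat V$, so $\hat V\le\hat U_i(\mu)/(1-\mu)$. If $\hat V\ge B_i-1$ we are done, because $B_i\ge\lw_i^*$. Otherwise her remaining budget always exceeds $1$, so she bids $\mu v_{it}$ in every round and wins whenever $\mu v_{it}>p_t$. Every item of $\calO_i$ is then counted in $\hat V$ or in the sum, and $\sum_{t\in\calO_i}v_{it}\ge\lw_i^*$.
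\end{proof}

We can now prove the guarantee. Given $\gamma\ge1$, define $\lambda\in(0,1)$ and $\rho$ by
\begin{equation}\label{eq:lambda}
\int_0^\lambda\frac{d\mu}{1-\mu}=\frac{1+\lambda}{\gamma},
\qquad
\rho=1+\frac1\lambda.
\end{equation}
There is exactly one such $\lambda$, since the left side of the first equation minus its right side increases from $-1/\gamma$ to $\infty$.

\begin{theorem}\label{thm:guar}
Suppose that each player satisfies \eqref{eq:comp} with probability at least $1-\delta$. Then, with probability at least $1-n\delta$,
\[
\lw\ge\frac{\lw^*-n(3\,\reg+1)}{\rho}.
\]
Moreover, $\rho\le\frac12+\sqrt{\gamma^2+\frac94}\le\gamma+\frac12+\frac{9}{8\gamma}$.
\end{theorem}

\begin{proof}
By the union bound, \eqref{eq:comp} holds for all players with probability at least $1-n\delta$. Fix such an outcome and a player $i$. Substitute \eqref{eq:comp} into Lemma~\ref{lem:cover} and integrate over $\mu\in[0,\lambda]$. The term of item $t$ vanishes for $\mu>p_t/v_{it}$, so it integrates to at most $p_t$. By \eqref{eq:lambda},
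\begin{equation}\label{eq:int}
\lambda(\lw_i^*-1)\le(1+\lambda)(U_i+\reg/\gamma)+p(\calO_i).
\end{equation}
We claim that
\begin{equation}\label{eq:player}
\lambda(\lw_i^*-1)+P_i\le(1+\lambda)(\lw_i+\reg/\gamma)+p(\calO_i).
\end{equation}
If $\lw_i=V_i=U_i+P_i$, add $P_i\le(1+\lambda)P_i$ to \eqref{eq:int}. If $\lw_i=B_i$, the claim is immediate, because $\lw_i^*$ and $P_i$ are both at most $B_i$.

Now sum \eqref{eq:player} over the players. The payments cancel, since $\sum_ip(\calO_i)\le\sum_tp_t=\sum_iP_i$. Dividing by $\lambda$ gives
\[
\lw^*-n\le\rho\,(\lw+n\,\reg/\gamma).
\]

It remains to bound $\rho$. By Cauchy--Schwarz, the square of the integral in \eqref{eq:lambda} is at most $\lambda\int_0^\lambda(1-\mu)^{-2}\,d\mu=\lambda^2/(1-\lambda)$. Since $(1+\lambda)^2\ge1+2\lambda$, we get
\[
\gamma^2\ge\frac{(1+2\lambda)(1-\lambda)}{\lambda^2}=(\rho+1)(\rho-2)=\Big(\rho-\frac12\Big)^2-\frac94.
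\]
This is the stated bound on $\rho$. It also gives $\rho/\gamma\le3$, which completes the proof.
\end{proof}

\begin{remark}
The factor $\rho$ is at most that of \cite[Theorem~4.2]{FT25} for every $\gamma$. The proof there yields
\[
\max\Big\{1+\frac1x,\ \frac{\gamma x}{1-x},\ \frac\gamma x\ln\frac1{1-x}\Big\}
\]
for a chosen $x\in(0,1)$. The first term is decreasing in $x$, the third is increasing, and both equal $\rho$ at $x=\lambda$. So this maximum is at least $\rho$ for every $x$. In particular, we recover the bound $1+\sqrt{1+\gamma}$ that they obtain for $\gamma$ up to about $1.73$. For $\gamma=1$ their factor is about $2.41$, our closed-form bound is below $2.31$, and \eqref{eq:lambda} gives $\lambda\approx0.8414$ and $\rho\approx2.188$.
\end{remark}

\section{Impossibility Result for Liquid Welfare}\label{sec:imp}

We next show that no smaller factor is possible under assumption \eqref{eq:comp}.

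\begin{theorem}\label{thm:imp}
Fix $\gamma\ge1$ and $\rho'<\rho$. For all large $T$, there is an instance with two players, and bids that satisfy \eqref{eq:comp} with $\reg=1$, such that $\lw=\Omega(T)$ and $\lw^*\ge\rho'\,\lw$.
\end{theorem}

Since $\lw=\Omega(T)$, the additive term of Theorem~\ref{thm:guar} is negligible here. In the example, a player with high values and a small budget buys most of the items, at prices that leave the other player nearly indifferent among a range of multipliers. Such indifference curves are the standard tool for first-price lower bounds \cite{Syr14}, and lower bounds of $2.188$ in static models appear in \cite{DMMZZ22,CKKLST25,KST26}.

\begin{proof}
Fix a small $\epsilon\in(0,1/2)$ and let $T\ge1/\epsilon$. With $\lambda$ as in \eqref{eq:lambda}, set
\[
s=\frac{1-\lambda}{\gamma},\qquad m=\lfloor sT\rfloor,\qquad q_t=\epsilon\max\Big\{0,\,1-\frac{\gamma m}{t}\Big\}.
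\]
Note that $q_t=0$ for $t\le m$. Player 1 has value $0$ for the first $m$ items, value $1$ for the others, and budget $B_1=\sum_{t>m}(q_t+1/T)$. Player 2 has value $\epsilon$ for every item and budget $T$. Player 2 wins the first $m$ rounds and player 1 wins the rest. In round $t$, the winner bids $q_t+1/T$ and the loser bids $q_t$.

We first check \eqref{eq:comp}. Player 1 stays within her budget and has $U_1\ge0$. No bids can earn her more than $\sum_{t>m}(1-q_t)\le U_1+1$. For player 2, a multiplier is a constant bid $b\le\epsilon$. If $t$ is the last round that this bid wins, then $b\ge q_t$, so it earns at most
\[
t(\epsilon-q_t)\le\epsilon\gamma m\le\gamma m(\epsilon-1/T)+1=\gamma U_2+1.
\]

We now compute the welfare. As $T\to\infty$, we have $B_1/(\epsilon T)\to\beta$, where by \eqref{eq:lambda}
\[
\beta=\int_{1-\lambda}^1\Big(1-\frac{1-\lambda}{x}\Big)dx=\lambda-(1-\lambda)\ln\frac1{1-\lambda}=\lambda-s(1+\lambda).
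\]
Since $V_1=T-m\ge B_1$, we have $\lw=B_1+\epsilon m$. Another allocation gives the last $\lceil B_1\rceil\le\epsilon T+2$ items to player 1 and all the others to player 2, so $\lw^*\ge B_1+\epsilon(T-\epsilon T-2)$. Therefore
\[
\lim_{T\to\infty}\frac{\lw}{\epsilon T}=\beta+s=\lambda(1-s),
\qquad
\liminf_{T\to\infty}\frac{\lw^*}{\epsilon T}\ge\beta+1-\epsilon=(1+\lambda)(1-s)-\epsilon.
\]
The ratio of the two right sides tends to $(1+\lambda)/\lambda=\rho$ as $\epsilon\to0$.
\end{proof}

\section{Conclusion}

For additive valuations, the liquid welfare guarantee of \cite{FT25} follows by integrating a single inequality, and the factor obtained this way is exact. Our example relies on the benchmark being the best fixed multiplier, whereas the lower bound $\max\{2,\gamma\}$ of \cite{FT25} holds even against the best sequence of bids.

We do not know whether the factor $\rho$ extends to submodular valuations. In that setting an item's marginal value depends on what the multiplier has won earlier, so its term in Lemma~\ref{lem:cover} need no longer integrate to at most its price.

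\end{document}
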